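\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{1ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}{2ex}{0ex}{\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem*{rem*}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\mbf}{\mathbf}
\newcommand{\op}{\mr{op}}
\newcommand{\id}{\mr{id}}
\newcommand{\one}{\mbf{1}}
\newcommand{\Ar}{\widetilde{\mr{Ar}}}
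\newcommand{\Biv}{\mc{B}\mr{iv}}
\newcommand{\Spc}{\mc{S}\mr{pc}}
\newcommand{\CAT}{\widehat{\mbf{Cat}}}
\newcommand{\Lin}{\mbf{LinCat}_{\mc{V}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Coherent bivariant theories and their six functor formalisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We equip the enhanced bivariant homology of a six functor formalism with a coherently associative and commutative product, answering a question of Abe. Conversely, every coherent bivariant theory comes from a universal six functor formalism. On schemes, the theories with excision are equivalent to the formalisms with localization which are generated by the objects $f_!\one$.
\end{abstract}

\section*{Introduction}
A bivariant theory in the sense of Fulton and MacPherson \cite{FM} attaches a group $A(f)$ to each morphism $f\colon X\to Y$. It has three operations: pullback, proper pushforward, and a product $A(f)\otimes A(g)\to A(gf)$. A 6-functor formalism gives such a theory, with $A(f)=\Hom(f_!\one_X,\one_Y)$. In order to glue classes, one needs the three operations on mapping spectra, together with all their higher homotopies.

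For the first two operations this was achieved by Abe. Let $\Ar$ be the category of separated morphisms in which a map from $X'\to Y'$ to $X\to Y$ consists of a morphism $Y'\to Y$ and a proper $Y'$-morphism $X\times_YY'\to X'$. Let $D$ be a 2-functor on the correspondences of Gaitsgory and Rozenblyum \cite{GR}, linear over a presentably monoidal $\infty$-category $\mc V$, for example that of spectra. Then \cite[Theorem 5.3]{A} constructs an $\infty$-functor
\[
 \mc H_D\colon\Ar^{\op}\to\mc V,\qquad f\mapsto\Mor(f_!\one_X,\one_Y).
\]
The product is not part of this structure. The remark following that theorem asks for an upgrade which incorporates all the axioms of \cite[\S2]{FM}.

We give such an upgrade, and we determine which structures arise in this way. In simplified form, the first result is the following (see \ref{star}, \ref{classical} and \ref{main}).

\begin{thmA}
The $\infty$-category $\Fun(\Ar^{\op},\mc V)$ has a monoidal structure $\star$. If $\mc V$ is symmetric monoidal, $\star$ lifts to the $\infty$-category of lax symmetric monoidal functors. Call the algebras for these two structures {\em coherent} and {\em commutative coherent bivariant theories}.
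\begin{enumerate}
\item If $\mc V$ is an ordinary category, these are exactly the bivariant theories with units, respectively the commutative ones, of Fulton and MacPherson.
\item Bivariant homology $\mc H_D$ is a coherent bivariant theory, naturally in $D$. It is a commutative one if $D$ has tensor products.
\end{enumerate}
\end{thmA}

One may ask whether $\mc H_D$ has still more structure, or satisfies further identities. It does not (see \ref{main} and \ref{optimal}).

\begin{thmB}
In both cases, $D\mapsto\mc H_D$ has a fully faithful left adjoint. In particular, every commutative coherent bivariant theory is the bivariant homology of a universal 6-functor formalism.
\end{thmB}

It follows that every classical bivariant theory with units, in which all Cartesian squares are independent, is the cohomology of some $\mc H_D$ (see \ref{realize}). On schemes we can go further and obtain an equivalence (see \ref{equiv}).

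\begin{thmC}
Consider the separated schemes of finite type over a noetherian base. Then $D\mapsto\mc H_D$ is an equivalence between the following $\infty$-categories:
\begin{itemize}
\item stable 6-functor formalisms which satisfy localization and are compactly generated by the objects $f_!\one$;
\item commutative coherent bivariant theories of spectra which satisfy excision.
\end{itemize}
\end{thmC}

The precise version allows Tate twists. It shows that stable motivic homotopy theory, with its six functors, can be rebuilt from its bivariant theory.

The difficulty in Theorem A is that the product does not commute with pushforward in its second variable: the projection formula involves a pullback of the first. We avoid writing down these coherences. We construct a free formalism $\mc P$, and identify the functors on $\Ar^{\op}$ with certain endomorphisms of $\mc P$. Then $\star$ is composition, $\mc H_D$ is an endomorphism algebra, and the left adjoint is a localization of a category of modules over a monad.

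Let us compare with earlier work. The three operations on homotopy groups go back to \cite{FM}, and are developed for motivic spectra in \cite{D}. The lax functor of \cite[\S4]{A} already records the composition of classes, but it is not an algebra structure on $\mc H_D$, and it involves neither commutativity nor a converse. Coherence of Gysin maps is treated in \cite{DFJ}. The formalisms to which our results apply are constructed in \cite{GR,CLL}, and particular formalisms are characterized in \cite{DG,BV}. We know of no earlier form of Theorems B and C. Our method is modeled on the theory of operads. The definition of $\star$ imitates the Carboni--Trimble description of the composition of symmetric sequences \cite{T}, and Theorem B is an analogue of the fact that an operad is an endomorphism operad in its envelope. On representable functors, $\star$ is modeled on the composition of polynomials (cf.\ \cite{SS}).

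The paper is organized as follows. In \S\ref{s1} we recall formalisms and two operations on them. The free formalism is constructed in \S\ref{s2}, and the product $\star$ in \S\ref{s3}. Theorem A is completed and Theorem B is proved in \S\ref{s4}. Theorem C is proved in \S\ref{s5}, and \S\ref{s6} contains examples.

\subsection*{Conventions and notations}\mbox{}\\
We follow \cite{HTT,HA}. By a 2-category we mean an $(\infty,2)$-category, and 2-functors and their transformations are not lax unless we say so. We write $\Spc$ for the $\infty$-category of spaces and $\CAT$ for the 2-category of large $\infty$-categories. The Yoneda lemma for 2-categories \cite{Hi} is used freely. Colimits are small.

\section{Some preliminaries on formalisms}\label{s1}

\subsection{}\label{setup}
Fix a small $\infty$-category $\mc C$ with finite limits and final object $*$. Fix classes of morphisms $\mr{prop}\subset\mr{sep}$ which contain the equivalences and are stable under composition and base change. Let $\mbf K$ be the following 2-category of correspondences. A 1-morphism from $X$ to $Y$ is a diagram $X\leftarrow Z\to Y$ with $Z\to Y$ in $\mr{sep}$. A 2-morphism from $Z$ to $Z'$ is a morphism $Z'\to Z$ in $\mr{prop}$ over $X\times Y$. In the notation of \cite{A}, this is $\mbf{Corr}^{2\text{-}\op}$.

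The product of $\mc C$ makes $\mbf K$ and the functor $\mc C^{\op}\to\mbf K$ symmetric monoidal (cf.\ \cite{GR,M}). We write $u^*$ and $f_!$ for the basic 1-morphisms. If $p$ and its diagonal are in $\mr{prop}$, they give the unit and counit of an adjunction $p^*\dashv p_!$, compatibly with base change.

Put $\Phi_0(S):=\mbf K(*,S)$. We define $\Ar^{\op}\to\mc C^{\op}$ to be the coCartesian fibration classified by $S\mapsto\Phi_0(S)^{\op}$. This agrees with the description in the introduction. It is symmetric monoidal under the product of arrows.

\subsection{}\label{form}
Fix a presentably monoidal $\infty$-category $\mc V$, and let $\Lin$ be the 2-category of right $\mc V$-modules in $\mc P\mr r^{\mr L}$. For objects $M,N$ of such a module, $\Mor(M,N)\in\mc V$ represents $v\mapsto\Map(M\otimes v,N)$. We call $M$ {\em atomic} if $\Mor(M,-)$ commutes with colimits and with the action of $\mc V$. For spectra, this means that $M$ is compact. Objects $M_i$ {\em generate} if the $M_i\otimes v$ generate under colimits, or equivalently if the functors $\Mor(M_i,-)$ are jointly conservative.

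We treat two cases in parallel.
\begin{itemize}
\item In the {\em plain case}, a formalism is a 2-functor $D\colon\mbf K\to\Lin$. We let $\mc F$ be the $\infty$-category of formalisms equipped with an object $\one_*\in D(*)$.
\item In the {\em monoidal case}, $\mc V$ is symmetric monoidal, and a formalism is a lax symmetric monoidal 2-functor $D\colon\mbf K\to\Lin$. It has external products $\boxtimes$ and a unit $\one_*$, and by presentability it has all six functors. We let $\mc F$ be the $\infty$-category of formalisms.
\end{itemize}
In both cases $\one_S$ denotes the pullback of $\one_*$, and $\mbf F$ denotes the 2-category of formalisms with no object chosen. When the two cases occur together, we use the superscripts $\mr{pl}$ and $\otimes$.

A formalism can be viewed as a diagram of $\infty$-categories. A right $\mc V$-module is a 2-functor out of a 2-category $\mbf B\mc V$ with one object. A lax symmetric monoidal 2-functor $\mbf N\to\CAT$ is a 2-functor on the total category $\mbf N^{\otimes}$ satisfying the Segal condition. Equivalently, it is a commutative monoid over $\mbf N$ in the $\infty$-category of pairs consisting of a 2-category and a 2-functor from it to $\CAT$. Put $\mbf L:=\mbf K\times\mbf B\mc V$ in the plain case, and $\mbf L:=(\mbf K\times\mbf B\mc V)^{\otimes}$ in the monoidal case. Then $\mbf F$ is the locally full sub-2-category of $\mbf{Fun}(\mbf L,\CAT)$ defined by the following conditions: the Segal condition holds in the monoidal case, each $D(S)$ is presentable, and the structure functors and the components of morphisms preserve colimits in each variable.

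\begin{lem}\label{loc}
Let $D\in\mbf F$, and let $W_S$ be a small set of morphisms of $D(S)$ for each $S$. Let $\overline W_S$ be the strongly saturated class generated by the $w\otimes v$ with $w\in W_S$ and $v\in\mc V$. Assume that these classes are preserved by the 1-morphisms of $\mbf K$ and, in the monoidal case, by external product with any object.

Then there is a morphism $\ell\colon D\to D[W^{-1}]$ in $\mbf F$ whose value at $S$ is the localization onto the objects $N$ such that $\Mor(-,N)$ inverts $W_S$. Composition with $\ell$ identifies the morphisms out of $D[W^{-1}]$ with the morphisms out of $D$ which invert every $W_S$.
\end{lem}
\begin{proof}
By assumption, $D$ lifts to a 2-functor from $\mbf L$ to marked $\infty$-categories. Inverting the marked edges is a 2-functor which preserves finite products, and it is left adjoint to marking the equivalences. Composing with it gives $D[W^{-1}]$ and its universal property in $\mbf{Fun}(\mbf L,\CAT)$. By \cite[5.2.7.12, 5.5.4.15]{HTT}, the value at $S$ is the presentable $\infty$-category of local objects. A functor out of it preserves colimits if and only if its composite with $\ell_S$ does. So the formalism and its universal property belong to $\mbf F$.
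\end{proof}

\begin{lem}\label{kleisli}
Let $Q\in\mbf F$, and let $T$ be an algebra in the monoidal $\infty$-category $\End_{\mbf F}(Q)$. There is an adjunction $\lambda\colon Q\rightleftarrows Q_T\colon\nu$ in $\mbf F$ with monad $T$, whose value at $S$ is the free-forgetful adjunction for $T_S$-modules. For any $D\in\mbf F$, composition with $\lambda$ is an equivalence
\[
 \Hom_{\mbf F}(Q_T,D)\xrightarrow{\ \sim\ }\mr{RMod}_T\bigl(\Hom_{\mbf F}(Q,D)\bigr).
\]
\end{lem}
\begin{proof}
Let $\mbf{Mnd}\subset\mbf{Adj}$ be the universal monad and the universal adjunction. Right Kan extension is a limit preserving 2-functor $\mbf{Fun}(\mbf{Mnd},\CAT)\to\mbf{Fun}(\mbf{Adj},\CAT)$ which sends a monad to its free-forgetful adjunction (see \cite[\S6]{RV}, and \cite{Ha} for the comparison with \cite{HA}). Applying it at each object of $\mbf L$, we obtain the adjunction in $\mbf{Fun}(\mbf L,\CAT)$, and the Segal condition is preserved. Since $T_S$ preserves colimits, $Q_T(S)$ is presentable and $\nu_S$ creates colimits. The structure functors of $Q_T$ commute with $\nu$, so they preserve colimits in each variable. Thus the adjunction lies in $\mbf F$.

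The structure functors of a formalism preserve sifted colimits, as functors of all their variables. Hence the mapping categories of $\mbf F$ have geometric realizations, computed pointwise, and $-\circ\lambda$ preserves them. This functor is conservative, because every module is a geometric realization of free ones. It has the left adjoint $-\circ\nu$, and the resulting monad is $-\circ T$. The claim now follows from the monadicity theorem \cite[4.7.3.16]{HA}.
\end{proof}

\section{The free formalism on a section}\label{s2}

\subsection{}\label{sect}
For $D\in\mbf F$, let $\int D\to\mc C^{\op}$ be the coCartesian fibration classified by $D|_{\mc C^{\op}}$. In the monoidal case it is a symmetric monoidal functor. Let $\Gamma(D)$ be the $\infty$-category of its sections in the plain case, and of its lax symmetric monoidal sections in the monoidal case. A section $M$ has values $M_S\in D(S)$ and maps $M_u\colon u^*M_S\to M_{S'}$ for $u\colon S'\to S$. In the monoidal case it also has maps $M_S\boxtimes M_{S'}\to M_{S\times S'}$ and $\one_*\to M_*$.

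A morphism $e\colon D\to D'$ induces a functor $\int D\to\int D'$ which preserves coCartesian edges and has fiberwise right adjoints $e_S^R$. By \cite[7.3.2.6, 7.3.2.7]{HA}, it has a relative right adjoint, which is lax symmetric monoidal in the monoidal case. We get an adjunction with pointwise unit and counit
\begin{equation}\label{radj}
 e\colon\Gamma(D)\rightleftarrows\Gamma(D')\colon e^R,\qquad(e^RN)_S=e_S^R(N_S).
\end{equation}

In the plain case, put $\mc I:=\mc C^{\op}$. In the monoidal case, let $\mc I$ be the symmetric monoidal envelope of $\mc C^{\op}$. Its objects are finite families $x=(X_i)$. A morphism $x\to x'$ is a map $\phi$ of index sets together with morphisms $X'_{\phi(i)}\to X_i$ in $\mc C$. We write $x\mapsto|x|$ for the functor $\mc I\to\mc C^{\op}$, which is the identity or the product, and we regard $Z\in\mc C$ as a family with one member. In both cases,
\begin{equation}\label{single}
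 \Map_{\mc I}(x,Z)\simeq\Map_{\mc C}(Z,|x|).
\end{equation}

By \cite[2.2.4.9]{HA}, $\Gamma(D)$ is the $\infty$-category of sections of $\int D$ over $\mc I$, required to be symmetric monoidal in the monoidal case. Call a section {\em coCartesian} if it sends every morphism of $\mc I$ to a coCartesian edge. Now $\mc I$ has an initial object, namely $*$ or the empty family. So coCartesian sections correspond to objects of $D(*)$ in the plain case, and in the monoidal case the only one is $S\mapsto\one_S$. In both cases, $\mc F$ is the $\infty$-category of formalisms equipped with a coCartesian section.

\subsection{}\label{free}
Let $\Phi(S)\to\mc I$ be the Cartesian fibration classified by $x\mapsto\mbf K(|x|,S)$. An object of $\Phi(S)$ is a pair $(x,Z)$, where $|x|\leftarrow Z\to S$ is a correspondence. A morphism $(x,Z)\to(x',Z')$ consists of a morphism $x\to x'$ and a morphism $Z'\to Z$ in $\mr{prop}$ over $|x|\times S$. Composition of correspondences makes $\Phi$ a 2-functor on $\mbf K$. We put
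\[
 \mc P(S):=\Fun(\Phi(S)^{\op},\mc V)\simeq\Fun(\Phi(S)^{\op},\Spc)\otimes\mc V,
\]
with functoriality by left Kan extension. Objects and morphisms of $\Phi(S)$ are identified with their Yoneda images in $\mc P(S)$. For $f\colon X\to S$ in $\mr{sep}$, let $[f]\in\Phi(S)$ be the object $(X,\ X=X\to S)$. Note that $g_![f]=[gf]$.

\begin{prop*}
The 2-functor $\mc P$ is a formalism, $S\mapsto[\id_S]$ is a section of it, and evaluation on this section is an equivalence $\Hom_{\mbf F}(\mc P,D)\simeq\Gamma(D)$ for every $D\in\mbf F$.
\end{prop*}
\begin{proof}
Consider for the moment any functor $j\colon\mc I\to\mbf K$ from an $\infty$-category to a 2-category. For $\mc Y\to\mc I$, let $\Phi_{\mc Y}(S)\to\mc Y$ be the Cartesian fibration classified by $y\mapsto\mbf K(jy,S)$. By \cite[\S7]{GHN}, it is the colimit of $\mc Y_{/y}\times\mbf K(jy',S)$ over the twisted arrows $y\to y'$, and the $\infty$-category of sections of a coCartesian fibration is the corresponding lax limit. So for $D\colon\mbf K\to\CAT$ the Yoneda lemma gives
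\[
 \Hom(\Phi_{\mc Y},D)\simeq\lim_{y\to y'}\Fun\bigl(\mc Y_{/y},D(jy')\bigr)
 \simeq\Fun_{\mc I}\bigl(\mc Y,{\textstyle\int}Dj\bigr).
\]
The morphism attached to a section $M$ sends $(y,a)$ to $D(a)(M_y)$.

Now let $j$ vary. The pairs $(j,D)$ and the pairs $(j,\mc Y)$ form Cartesian fibrations over the $\infty$-category of all $j$, and $(j,D)\mapsto(j,\int Dj)$ preserves Cartesian edges. By \cite[7.3.2.6]{HA}, the functors $\mc Y\mapsto\Phi_{\mc Y}$ assemble to a relative left adjoint. Both adjoints preserve finite products, as their formulas show. So the adjunction passes to commutative monoids.

We return to our $j$ and take $\mc Y=\mc I$. In the monoidal case, we find that $\Phi$ is lax symmetric monoidal, and that the space of monoidal transformations $\Phi\to D$ is the space of symmetric monoidal sections. Replacing $D$ by $\Fun(\Delta^n,D)$ gives the same statement for $\infty$-categories. Thus in both cases $\Phi$ corepresents $\Gamma$ among 2-functors to $\CAT$. Finally, $\mc Y\mapsto\Fun(\mc Y^{\op},\Spc)\otimes\mc V$ is the free object of $\Lin$ on a small $\infty$-category, and this construction is symmetric monoidal if $\mc V$ is \cite[4.5.3.1, 4.8.1.8]{HA}. The proposition follows.
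\end{proof}

\subsection{}\label{local}
The coCartesian section $S\mapsto\id_S$ of $\Phi_0$ is classified by the morphism $\pi\colon\Phi\to\Phi_0$ which forgets $x$. By (\ref{single}),
\[
 \Map_{\Phi(S)}(\phi,[f])\simeq\Map_{\Phi_0(S)}(\pi\phi,f).
\]
So $f\mapsto[f]$ is a fully faithful right adjoint of $\pi_S$. Let $W_S$ be the set of morphisms inverted by $\pi_S$. These are the Cartesian edges of $\Phi(S)\to\mc I$. Let $\mc P_0(S)\subset\mc P(S)$ be the full subcategory of functors which invert $W_S$. Let $\mc A\subset\Gamma(\mc P)$ be the full subcategory of sections $A$ with $A_S\in\mc P_0(S)$ for all $S$.

\begin{lem*}
\begin{enumerate}
\item A morphism $e\colon\mc P\to D$ inverts every $W_S$ if and only if its section is coCartesian. Thus $\mc F$ is the full subcategory of $\mbf F_{\mc P/}$ spanned by these $e$.
\item $\mc P_0(S)$ is the closure under colimits of the objects $[f]\otimes v$. In particular $g_!\mc P_0(Y)\subset\mc P_0(S)$ for $g\colon Y\to S$ in $\mr{sep}$.
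\item $\mc A$ is equivalent to $\Fun(\Ar^{\op},\mc V)$ in the plain case, and to the $\infty$-category of lax symmetric monoidal functors $\Ar^{\op}\to\mc V$ in the monoidal case. Here $A(f)=\Mor([f],A_S)$ for $f\colon X\to S$.
\end{enumerate}
\end{lem*}
\begin{proof}
Let $M$ be the section of $e$. The Cartesian edge over $u\colon x\to x'$ with target $(x',a)$ is sent by $e$ to $D(a)(M_u)$. This proves 1.

Since $\pi_S$ is a localization, restriction along it identifies $\mc P'(S):=\Fun(\Phi_0(S)^{\op},\mc V)$ with $\mc P_0(S)$. This restriction is also the left Kan extension along $f\mapsto[f]$, which proves 2.

Applying (\ref{radj}) to the morphism $\mc P\to\mc P'$ induced by $\pi$, we get $\Gamma(\mc P')\simeq\mc A$. The functor $\int\mc P'\to\mc C^{\op}$ is also the Cartesian fibration classified by the restriction functors. So its sections are the functors $\Ar^{\op}\to\mc V$ \cite[7.3]{GHN}. In the monoidal case, $\int\mc P'$ is the Day convolution of $\Ar^{\op}$ and $\mc V$ relative to $\mc C^{\op}$, whose lax symmetric monoidal sections are the lax symmetric monoidal functors \cite[\S2.2.6]{HA}.
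\end{proof}

\section{The composition product}\label{s3}

\subsection{}\label{star}
By Proposition \ref{free}, $\Gamma(\mc P)\simeq\End_{\mbf F}(\mc P)$. Let $T_A$ be the endomorphism attached to a section $A$. As it commutes with $g_!$, we have
\begin{equation}\label{TA}
 T_A[g]=g_!A_Y\qquad\text{for }g\colon Y\to S.
\end{equation}
Composition defines a monoidal structure $\star$ on $\Gamma(\mc P)$, with $(A\star B)_S=T_A(B_S)$. Its unit is the section $\mathbb U\colon S\mapsto[\id_S]$.

\begin{prop*}
The subcategory $\mc A$ contains $\mathbb U$ and is stable under $\star$. The forgetful functor $\mc A^{\otimes}\to\mc A^{\mr{pl}}$ is monoidal.
\end{prop*}
\begin{proof}
If $A\in\mc A$, then $T_A$ preserves each $\mc P_0(S)$, by (\ref{TA}) and Lemma \ref{local}.2. This gives the first assertion.

The inclusion of the families with one member is fully faithful by (\ref{single}). So it induces a pointwise fully faithful morphism of plain formalisms $\mc P^{\mr{pl}}\to\mc P^{\otimes}$, which identifies the subcategories $\mc P_0(S)$. Its image is generated by the objects $a[\id_X]$, where $a$ is a correspondence. For $A\in\mc A^{\otimes}$, the object $T_A(a[\id_X])=a(A_X)$ lies in this image. Hence $T_A$ restricts to $\mc P^{\mr{pl}}$. Restricting endomorphisms to a full subobject is a monoidal functor, and on sections it is the forgetful functor.
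\end{proof}

\begin{dfn*}
We put $\Biv:=\mr{Alg}(\mc A,\star)$. Its objects are called {\em coherent bivariant theories} in the plain case, and {\em commutative coherent bivariant theories} in the monoidal case.
\end{dfn*}

\subsection{}\label{elements}
Let us make the operations explicit. For $A\in\mc A$ and $f\colon X\to Y$, an {\em element} of $A(f)$ of type $v\in\mc V$ is a morphism $v\to A(f)$, that is, a morphism $\alpha\colon[f]\otimes v\to A_Y$. Types are multiplied in the order in which the elements are written, and we omit them from the notation. Equalities below hold up to homotopy.

A morphism $p\colon X'\to X$ in $\mr{prop}$ gives $[p]\colon[f]\to[fp]$. Let $f'$ be the base change of $f$ along $u\colon Y'\to Y$. The unit of the adjunction of \ref{local} gives morphisms in $W$
\[
 c\colon u^*[f]\to[f'],\qquad c\colon[f_1]\boxtimes[f_2]\to[f_1\times f_2],
\]
the second in the monoidal case. A morphism to an object $[h]$ is determined by its image under $\pi$. Hence the morphisms $c$ commute with the functors $g_!$, and for identity arrows they are the structure maps of $\mathbb U$. The pushforward $p_*$, pullback $u^\bullet$ and external product $\times$ of the functor $A$ are characterized by
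\[
 p_*\alpha=\alpha\circ[p],\qquad
 u^\bullet\alpha\circ c=A_u\circ u^*(\alpha),\qquad
 (\alpha_1\times\alpha_2)\circ c=m_A\circ(\alpha_1\boxtimes\alpha_2),
\]
where $m_A$ is the structure map of the section. In the monoidal case, let $\varepsilon_A\in A(\id_*)$ be the unit for $\times$. For $g\colon Y\to S$ and $\beta\in B(g)$, we define $\alpha\star\beta\in(A\star B)(gf)$ to be
\[
 [gf]=g_![f]\xrightarrow{\ g_!\alpha\ }g_!A_Y=T_A[g]\xrightarrow{\ T_A\beta\ }T_A(B_S).
\]
This is natural in $A$ and $B$. Let $1_X\in\mathbb U(\id_X)$ be the identity of $[\id_X]$.

\begin{lem*}
The following identities hold.
\begin{itemize}
\item[(a)] $(\alpha\star\beta)\star\gamma=\alpha\star(\beta\star\gamma)$ and $1_X\star\alpha=\alpha=\alpha\star1_Y$.
\item[(b)] $p_*\alpha\star\beta=p_*(\alpha\star\beta)$.
\item[(c)] $u^\bullet(\alpha\star\beta)=u_Y^\bullet\alpha\star u^\bullet\beta$, where $u\colon S'\to S$ and $u_Y$ is its base change to $Y$.
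\item[(d)] $\alpha\star q_*\beta=q'_*(q^\bullet\alpha\star\beta)$, where $q\colon Y'\to Y$ is in $\mr{prop}$, $q'$ is its base change to $X$, and $\beta\in B(gq)$.
\item[(e)] In the monoidal case, $(\alpha_1\star\beta_1)\times(\alpha_2\star\beta_2)=(\alpha_1\times\alpha_2)\star(\beta_1\times\beta_2)$ and $\varepsilon_{A\star B}=\varepsilon_A\star\varepsilon_B$.
\end{itemize}
\end{lem*}
\begin{proof}
If $\gamma$ lies over $h$, both triple products equal $T_AT_B\gamma\circ T_Ah_!\beta\circ h_!g_!\alpha$. The rest of (a), and (b), are immediate.

For (c), let $g'$ be the base change of $g$. The structure map of $A\star B$ is $T_A(B_u)$, and $T_A$ sends $c\colon u^*[g]\to[g']$ to $g'_!(A_{u_Y})$. Therefore
\begin{align*}
 T_A(B_u)\circ u^*(T_A\beta\circ g_!\alpha)
 &=T_A(u^\bullet\beta)\circ T_A(c)\circ g'_!u_Y^*(\alpha)\\
 &=T_A(u^\bullet\beta)\circ g'_!\bigl(A_{u_Y}\circ u_Y^*(\alpha)\bigr)
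 =(u_Y^\bullet\alpha\star u^\bullet\beta)\circ c.
\end{align*}
The same computation proves (e), with $u^*$ replaced by $\boxtimes$ in two variables or in no variable.

For (d), let $\eta\colon g_!\to(gq)_!q^*$ be the 2-morphism defined by $q$. Then $[q]=(gq)_!(c)\circ\eta$ on $[g]$, and $[q']=(gq)_!(c)\circ\eta$ on $[gf]$. Since $T_A$ commutes with $\eta$ and $\eta$ is natural,
\begin{align*}
 \alpha\star q_*\beta&=T_A\beta\circ(gq)_!(A_q)\circ\eta\circ g_!\alpha\\
 &=T_A\beta\circ(gq)_!\bigl(A_q\circ q^*(\alpha)\bigr)\circ\eta
 =T_A\beta\circ(gq)_!(q^\bullet\alpha)\circ[q'].\qedhere
\end{align*}
\end{proof}

For $A\in\Biv$ with multiplication $\mu$, we put $\alpha\cdot\beta:=\mu(\alpha\star\beta)$.

\subsection{}\label{classical}
Assume that $\mc C$ and $\mc V$ are ordinary categories. We recall the axioms of \cite[\S2.2]{FM}, taking $\mr{prop}$ as the confined morphisms and all Cartesian squares as independent. The axioms $(\mr A_2)$, $(\mr A_3)$, $(\mr A_{23})$ say that $A$ is a functor on $\Ar^{\op}$. The axioms $(\mr A_1)$, $(\mr A_{12})$, $(\mr A_{13})$, $(\mr A_{123})$ are associativity and the identities (b), (c), (d) for a product $A(f)\otimes A(g)\to A(gf)$. Units are two-sided, and stable under pullback. The theory is {\em commutative} if
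\begin{equation}\label{comm}
 g^\bullet\alpha\cdot\beta=f^\bullet\beta\cdot\alpha
\end{equation}
whenever $\alpha\in A(f)$ and $\beta\in A(g)$, where $f$ and $g$ have the same target. The symmetry of $\mc V$ is understood here, so that skew-commutativity is included.

\begin{prop*}
Under this assumption, $\Biv^{\mr{pl}}$ is the category of bivariant theories with units, and $\Biv^{\otimes}$ is its full subcategory of commutative theories.
\end{prop*}
\begin{proof}
The category $\mc A$ is ordinary. Consider first the plain case. Since $T_A$ and $g_!$ preserve colimits, we have
\[
 (A\star B)_S=\int^{g\colon Y\to S}g_!A_Y\otimes B(g),\qquad
 g_!A_Y=\int^{f\colon X\to Y}[gf]\otimes A(f),
\]
with coends over $\Phi_0(S)$ and $\Phi_0(Y)$. So a family of morphisms $(A\star B)_S\to G_S$, with $G\in\mc A$, amounts to a family of pairings $A(f)\otimes B(g)\to G(gf)$ which is natural in $f$ and dinatural in $g$. By Lemma \ref{elements}, these two conditions are (b) and (d). The coends also show that the elements $p_*(\alpha\star\beta)$ are jointly epimorphic. Hence the family is a morphism of sections exactly when the pairings satisfy (c).

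By (b), a morphism out of $A\star A\star A$ is determined by its values on the triple products. Also, $\mathbb U$ is corepresented by $\id_*$, so a morphism $\mathbb U\to A$ is a family of elements $1_X$ stable under pullback. By (a), the axioms for an algebra become $(\mr A_1)$ and the unit axioms.

An object of $\Biv^{\otimes}$ is thus a plain theory with a lax symmetric monoidal structure $(\times,\varepsilon)$ for which the unit and the multiplication are monoidal transformations. By (e), this means that $\varepsilon=1_*$ and
\begin{equation}\label{inter}
 (\alpha_1\cdot\beta_1)\times(\alpha_2\cdot\beta_2)=(\alpha_1\times\alpha_2)\cdot(\beta_1\times\beta_2).
\end{equation}
By naturality, external product with a unit is pullback along a projection. So for $\alpha_i\in A(X_i\to Y_i)$ we get
\begin{equation}\label{ext}
 \alpha_1\times\alpha_2=(\alpha_1\times1_{X_2})\cdot(1_{Y_1}\times\alpha_2)=\mr{pr}_1^\bullet\alpha_1\cdot\mr{pr}_2^\bullet\alpha_2 .
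\end{equation}
Thus $\times$ is determined by the plain theory, and is preserved by its morphisms. If $Y_1=Y_2$, pulling back the symmetry of $\times$ along the diagonal gives (\ref{comm}).

Conversely, assume (\ref{comm}) and define $\times$ by (\ref{ext}). It is compatible with pullback by (c), and with pushforward in the two variables by (b) and (d). It is associative and unital by (a) and (c). It is symmetric by (\ref{comm}) over $Y_1\times Y_2$. Finally, expand both sides of (\ref{inter}) as products of four pullbacks. They differ by the order of the two middle factors, which commute by (\ref{comm}).
\end{proof}

\subsection{}\label{change}
Let $F\colon\mc V\to\mc V'$ be a colimit preserving functor which is monoidal, and symmetric monoidal in the monoidal case. The 2-functor $-\otimes_{\mc V}\mc V'$ sends $\mc P$ to the corresponding formalism for $\mc V'$. So composition with $F$ is a monoidal functor $\mc A_{\mc V}\to\mc A_{\mc V'}$, and it sends $\alpha\star\beta$ to $F\alpha\star F\beta$. Its right adjoint, which is composition with the right adjoint of $F$, is lax monoidal. Hence $F$ and its right adjoint both carry coherent theories to coherent theories, with the induced products.

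\subsection{}\label{poly}
The plain case has a more concrete description, which is not needed later. For $f\colon X\to Y$, let $y_f\in\mc A_{\Spc}$ be the functor corepresented by $f$. Then $(y_f)_S$ is the colimit of the objects $[X\times_YS\to S]$ over the space $\Map(S,Y)$. By (\ref{TA}) and induction, the value of $y_{f_1}\star\dots\star y_{f_n}$ at $Z\to S$ is the space of towers
\[
 Z_0\to Z_1\to\dots\to Z_n=S,
\]
equipped with an $S$-morphism $Z_0\to Z$ in $\mr{prop}$ and with Cartesian squares exhibiting $Z_{i-1}\to Z_i$ as a base change of $f_i$. Let $\mc N\subset\mc A_{\Spc}$ be the full monoidal subcategory generated by the $y_f$. It contains $\Ar$ as a full subcategory. If $\mc C$ is ordinary, the towers have no automorphisms, so $\mc N$ is an ordinary monoidal category.

\begin{prop*}
$\Biv^{\mr{pl}}$ is the $\infty$-category of lax monoidal functors $\mc N^{\op}\to\mc V$ which are right Kan extensions of their restrictions to $\Ar^{\op}$.
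\end{prop*}
\begin{proof}
The inclusion of $\mc N$ extends to a colimit preserving monoidal functor $\Fun(\mc N^{\op},\Spc)\to\mc A_{\Spc}$. It is the restriction to $\Ar^{\op}$, as one sees on representables. The tensor product of endomorphisms of $\mc P_{\Spc}$ with endomorphisms of the right module $\mc V$ makes the equivalence $\mc A_{\Spc}\otimes\mc V\simeq\mc A_{\mc V}$ monoidal. So the restriction $\Fun(\mc N^{\op},\mc V)\to\mc A_{\mc V}$ is monoidal for Day convolution. Its right adjoint, the right Kan extension, is fully faithful. It remains to pass to algebras, which for Day convolution are the lax monoidal functors.
\end{proof}

\section{Bivariant homology and its left adjoint}\label{s4}

\begin{thm}\label{main}
In both the plain and the monoidal case, there is a functor $\mc H\colon\mc F\to\Biv$ with the following properties.
\begin{enumerate}
\item We have $\mc H_D(f)\simeq\Mor(f_!\one_X,\one_Y)$. Pushforward along $p$ is composition with $f_!\one\to(fp)_!\one$. Pullback is induced by $u^*$ and base change, and the external product by $\boxtimes$. The product is $\alpha\cdot\beta=\beta\circ g_!(\alpha)$, and the units are the identities.
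\item The functor $\mc H$ has a fully faithful left adjoint $A\mapsto D_A$. The objects $f_!\one_X$, for $f\colon X\to S$ in $\mr{sep}$, are atomic and generate $D_A(S)$.
\item For a monoidal formalism $D$, the plain theory underlying $\mc H_D$ is that of the plain formalism underlying $D$.
\end{enumerate}
\end{thm}
\begin{proof}
View an object of $\mc F$ as a morphism $e\colon\mc P\to D$ which inverts $W$, by Lemma \ref{local}. The $\infty$-category $\Gamma(D)\simeq\Hom_{\mbf F}(\mc P,D)$ is right tensored over $\End_{\mbf F}(\mc P)$, naturally in $D$. For $A\in\Biv$, let $\mr{Act}(A,D)$ be the space of right $T_A$-module structures on $e$. This is a functor on $\Biv^{\op}\times\mc F$. We show that it is representable in each variable.

Fix $D$. The functor $T\mapsto e\circ T$ is the left adjoint in (\ref{radj}). So $e$ has an endomorphism object, namely $\mc H_D:=e^R(\one)$. Its value at $S$ is the functor $\phi\mapsto\Mor(e\phi,\one_S)$ on $\Phi(S)^{\op}$. Since $e$ inverts $W_S$, we have $\mc H_D\in\mc A$. By \cite[4.7.1.40, 4.7.1.41]{HA}, it has an algebra structure for which
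\[
 \mr{Act}(A,D)\simeq\Map_{\Biv}(A,\mc H_D).
\]

Next fix $A$, and apply Lemma \ref{kleisli} to $T:=T_A$. We get $\lambda\colon\mc P\rightleftarrows\mc P_T\colon\nu$, and $\mr{Act}(A,D)$ is the space of morphisms $\mc P_T\to D$ under $\mc P$. Since $\pi$ is a morphism of (lax symmetric monoidal) 2-functors, $W$ is stable under correspondences and under external product with objects of $\Phi$. The objects $\lambda\phi$ with $\phi\in\Phi(S)$ generate $\mc P_T(S)$. So Lemma \ref{loc} applies to $\lambda(W)$, and we put
\[
 \ell\colon\mc P_T\to D_A:=\mc P_T[\lambda(W)^{-1}].
\]
The morphism $\ell\lambda$ inverts $W$, so it makes $D_A$ an object of $\mc F$. Every morphism $\mc P_T\to D$ under $\mc P$ inverts $\lambda(W)$. Therefore
\[
 \mr{Act}(A,D)\simeq\Map_{\mc F}(D_A,D).
\]
Thus $A\mapsto D_A$ and $D\mapsto\mc H_D$ are functors, and they are adjoint.

We prove 2. By adjunction, a module $N\in\mc P_T(S)$ is local if and only if $\nu N\in\mc P_0(S)$. The module $\lambda[\id_S]$ is local, because $\nu\lambda[\id_S]=A_S$. The unit $A\to\mc H_{D_A}$ is adjoint to the action $\ell\lambda\nu\lambda\to\ell\lambda$. At $S$, it is therefore the map
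\[
 \nu\lambda[\id_S]\to\nu\,\ell_S^R\ell_S\,\lambda[\id_S]
\]
induced by the unit of the localization. This is an equivalence, so the left adjoint is fully faithful. The local modules are stable under colimits and under the action of $\mc V$. For such a module $N$ we have $\Mor(f_!\one_X,N)=(\nu N)(f)$. These functors commute with colimits and with the action, and they are jointly conservative. This completes 2.

We prove 1. Write $H:=\mc H_D$, and let $\mr{ev}\colon eT_H\to e$ be the action. An element $\alpha\in H(f)$ corresponds to $\widehat\alpha:=\mr{ev}\circ e(\alpha)\colon f_!\one_X\to\one_Y$. The morphisms $e(c)$ are the base change and K\"unneth equivalences, and $\mr{ev}$ is a morphism of sections. This gives the formulas for $p_*$, $u^\bullet$ and $\times$. The action is unital, which identifies the units. Its associativity, followed by the naturality of $\mr{ev}$ with respect to $\beta$, gives
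\begin{align*}
 \widehat{\alpha\cdot\beta}&=\mr{ev}_{[\id_S]}\circ\mr{ev}_{H_S}\circ eT_H(\beta)\circ g_!e(\alpha)\\
 &=\mr{ev}_{[\id_S]}\circ e(\beta)\circ\mr{ev}_{[g]}\circ g_!e(\alpha)
 =\widehat\beta\circ g_!(\widehat\alpha),
\end{align*}
where we used $\mr{ev}_{[g]}=g_!\mr{ev}_{[\id_Y]}$.

For 3, restriction along $\mc P^{\mr{pl}}\to\mc P^{\otimes}$ is equivariant for the monoidal functor $\mc A^{\otimes}\to\mc A^{\mr{pl}}$ of Proposition \ref{star}. So the plain algebra underlying $\mc H_D$ acts on the restriction of $e$. This action is classified by a morphism of algebras to the plain theory of $D$, and that morphism is the identity on underlying functors.
\end{proof}

\begin{rem*}
The theorem of \cite{A} allows two objects $M,N\in D(*)$, in the plain case. Regard them as coCartesian sections, and let $e_M\colon\mc P\to D$ classify $M$. As above, $e_M^R(N)\in\mc A$ is the functor $f\mapsto\Mor(f_!M_X,N_Y)$, and it acts on morphisms as described in \cite[Theorem 5.3]{A}. This reproves that theorem. Moreover, $e_M^R(N)$ is the morphism object from $M$ to $N$ in the presentable right $\mc A$-module $\Gamma(D)$. By \cite[7.4.13]{GH}, these functors are the morphism objects of an $\infty$-category enriched in $(\mc A,\star)$. So products between theories with different coefficients are coherent as well.
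\end{rem*}

The next corollary says that no further enhancement exists.

\begin{cor}\label{optimal}
The functor $\mc H$ exhibits $\Biv$ as the localization of $\mc F$ at the morphisms which induce equivalences on all $\Mor(f_!\one_X,\one_Y)$. In particular, let $\mc X\to\Fun(\Ar^{\op},\mc V)$ be conservative. Then any lift $\mc F\to\mc X$ of the underlying functor of $\mc H$ factors through $\mc H$, uniquely up to a contractible choice.
\end{cor}
\begin{proof}
A functor with a fully faithful left adjoint is the localization at the morphisms which it inverts, by the dual of \cite[5.2.7.12]{HTT}. Equivalences in $\Biv$ are detected on underlying functors.
\end{proof}

\section{Excision and reconstruction}\label{s5}

\subsection{}\label{exc}
In this section, $\mc C$ is the category of separated schemes of finite type over a noetherian scheme, $\mr{sep}$ is the class of all morphisms, and $\mr{prop}$ is the class of proper morphisms. We assume that $\mc V$ is stable, so that every $D(S)$ is stable. Both cases of \ref{form} are allowed. The letter $i$ denotes a closed immersion $Z\to X$, and $j$ its open complement $U\to X$.

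We call $D\in\mc F$ {\em localizing} if $D(\emptyset)=0$ and, for every $(i,j)$, the base change equivalence $\id\simeq j^*j_!$ is the unit of an adjunction $j_!\dashv j^*$ and the pair $(j^*,i^*)$ is conservative. In this case
\begin{equation}\label{tri}
 j_!j^*\to\id\to i_!i^*
\end{equation}
is a cofiber sequence, as one checks after applying $j^*$ and $i^*$. We call $D$ {\em geometric} if, for every $S$, the objects $f_!\one$ are atomic and generate $D(S)$.

For $A\in\Biv$, consider the following two conditions.
\begin{itemize}
\item[(E1)] $A(\emptyset\to S)=0$ for every $S$.
\item[(E2)] For every open immersion $j\colon U\to X$ and every $f\colon Y\to U$, the pullback $j^\bullet\colon A(jf)\to A(f)$ is an equivalence.
\end{itemize}
Assume them, and let $\theta_j\in A(j)$ be the element with $j^\bullet\theta_j=1_U$. Take any $D$ with $\mc H_D\simeq A$, for example $D_A$. We have $\Mor(j_!\one,i_!\one)\simeq A(\emptyset\to Z)=0$, because $i^*\dashv i_!$. So the composite
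\[
 j_!\one_U\xrightarrow{\ \theta_j\ }\one_X\to i_!\one_Z
\]
has a unique nullhomotopy. Let $N_{X,Z}\in D(X)$ be the cofiber of the resulting map $\mr{cofib}(\theta_j)\to i_!\one_Z$. We call $A$ {\em excisive} if, in addition:
\begin{itemize}
\item[(E3)] For every $f\colon X\to S$ and every $(i,j)$, the sequence
\[
 A(fi)\xrightarrow{\ i_*\ }A(f)\xrightarrow{\ \theta_j\cdot\ }A(fj),
\]
with the induced nullhomotopy, is a fiber sequence.
\end{itemize}
Equivalently, $\Mor(f_!N_{X,Z},\one_S)=0$. The condition does not depend on $D$, because the counit $D_A\to D$ preserves these sequences.

\begin{thm}\label{equiv}
The functor $\mc H$ is an equivalence from the full subcategory of localizing geometric objects of $\mc F$ to the full subcategory of excisive objects of $\Biv$.
\end{thm}
\begin{proof}
Let $D$ be localizing. Then $\mc H_D$ satisfies (E1), and it satisfies (E2) by adjunction. The element $\theta_j$ is the counit. So $N_{X,Z}=0$ by (\ref{tri}), and $\mc H_D$ is excisive.

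Now let $A$ be excisive. Let $R_S$ be the set of objects of $D_A(S)$ consisting of $(\emptyset\to S)_!\one$ and all the $f_!N_{X,Z}$. The elements $\theta_j$ are stable under pullback by their definition, and hence so are the objects $N_{X,Z}$. By base change, the sets $R_S$ are stable under correspondences. In the monoidal case we also have
\[
 f_!N_{X,Z}\boxtimes g_!\one_Y\simeq(f\times g)_!N_{X\times Y,Z\times Y},
\]
and similarly for the empty scheme. Since the $g_!\one$ generate, Lemma \ref{loc} applies to the morphisms $N\to0$ with $N\in R_S$. Let $D'_A$ be the resulting localization of $D_A$.

By (E1) and (E3), each $\one_S$ is local. So $\mc H_{D_A}\to\mc H_{D'_A}$ is an equivalence, and $\mc H_{D'_A}\simeq A$. The objects of $R_S$ are finite colimits of atomic objects, hence atomic. Thus the local objects are stable under colimits and under the action of $\mc V$. It follows from Theorem \ref{main}.2 that $D'_A$ is geometric.

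We record two facts about any geometric $D$ in which the objects $N_{X,Z}$ are defined and vanish. First, the objects $p_!\one$ with $p$ proper generate. Indeed, by Nagata's theorem any $f$ factors as $pj$, and then $f_!\one$ is the fiber of $p_!\one\to(pi)_!\one$. Second, for $f\colon Y\to S$ and a proper $p\colon Y'\to S$, the adjunction $p^*\dashv p_!$ and base change give
\begin{equation}\label{homs}
 \Mor(f_!\one,p_!\one)\simeq\mc H_D(Y\times_SY'\to Y').
\end{equation}
This is compatible with pullback in $S$ and with morphisms in $\mc F$.

Let us show that $D'_A$ is localizing. The category $D'_A(\emptyset)$ is generated by $\one_\emptyset=0$. For $j\colon U\to X$, consider the map induced by $j^*$:
\[
 \Mor(j_!M,N)\to\Mor(M,j^*N).
\]
Suppose $M=f_!\one_Y$ and $N=p_!\one_{Y'}$ with $p$ proper. By (\ref{homs}), the map is the pullback
\[
 A(Y\times_XY'\to Y')\to A\bigl(Y\times_XY'\to p^{-1}(U)\bigr),
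\]
which is an equivalence by (E2). Since $M$ and $j_!M$ are atomic, the map is then an equivalence for this $M$ and all $N$. Since such $M$ generate, it is an equivalence for all $M$ and $N$. Thus $j_!\dashv j^*$.

As $j^*i_!=0$, the sequence (\ref{tri}) has a unique nullhomotopy. Its total cofiber is a colimit preserving endofunctor of $D'_A(X)$ which vanishes on the images of $j_!$ and $i_!$. These images generate under colimits, because $f_!N_{Y,f^{-1}(Z)}=0$ for every $f\colon Y\to X$. So (\ref{tri}) is a cofiber sequence, and $(j^*,i^*)$ is conservative.

A morphism from $D_A$ to a localizing $D$ preserves the elements $\theta_j$, so it sends each $R_S$ to zero. By Lemma \ref{loc} and Theorem \ref{main},
\[
 \Map_{\mc F}(D'_A,D)\simeq\Map_{\mc F}(D_A,D)\simeq\Map_{\Biv}(A,\mc H_D).
\]
So $A\mapsto D'_A$ is left adjoint to the functor in the statement, and the unit is an equivalence.

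It remains to treat the counit $G\colon D'_{\mc H_D}\to D$, for $D$ localizing and geometric. By the triangle identity, $G$ induces an equivalence of bivariant theories. By (\ref{homs}), the map $\Mor(M,N)\to\Mor(GM,GN)$ is an equivalence for $M=f_!\one$ and $N=p_!\one$ with $p$ proper. Here $M$ and $GM$ are atomic. As before, the map is therefore an equivalence for all $N$, and then for all $M$. So each $G_S$ is fully faithful. It preserves colimits and its image contains the objects $f_!\one\otimes v$, so it is an equivalence.
\end{proof}

Theorem C is the monoidal case in which $\mc V$ is the $\infty$-category of spectra.

\section{Examples}\label{s6}

\subsection*{Classical bivariant theories}
\subsection{}\label{realize}
Let $\mc C$ be an ordinary category, and let $\mc D(\mathbb Z)$ be the derived $\infty$-category of abelian groups.

\begin{prop*}
Let $A$ be a bivariant theory with units and with values in graded abelian groups, in the sense of {\normalfont\ref{classical}}. There is a $\mc D(\mathbb Z)$-linear plain formalism $D$ with
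\[
 A^n(f)\cong H^n\Mor(f_!\one_X,\one_Y),
\]
compatibly with pullbacks, pushforwards, products and units. If $A$ is skew-commutative, $D$ can be chosen to be monoidal, that is, a full 6-functor formalism.
\end{prop*}
\begin{proof}
Let $\mc G$ be the category of graded abelian groups with the Koszul symmetry, and let $\mc G_0$ be its subcategory of finitely generated free objects. Let $\mc W$ be the completion of $\mc G_0$ under sifted colimits. The symmetric monoidal functors $\mc G_0\to\mc G$ and $\mc G_0\to\mc D(\mathbb Z)$ extend to colimit preserving symmetric monoidal functors $\tau\colon\mc W\to\mc G$ and $\rho\colon\mc W\to\mc D(\mathbb Z)$. Put $\sigma:=\rho\circ\tau^R$, where $\tau^R$ is the right adjoint.

A free resolution shows that $\sigma(M)\simeq\bigoplus_nM^n[-n]$. The resulting isomorphism $H^*\circ\sigma\cong\id$ is compatible with the lax monoidal structures: every element comes from an object of $\mc G_0$, and on $\mc G_0$ this is clear. By Proposition \ref{classical} and \ref{change}, $\sigma\circ A$ is a coherent theory, and a commutative one if $A$ is skew-commutative. We take $D:=D_{\sigma\circ A}$ and apply Theorem \ref{main}.
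\end{proof}

For instance, the operational Chow groups $A^n(X\to Y)$ of \cite[Chapter 17]{F} are the groups $\Hom(f_!\one,\one[n])$ of a plain formalism.

\subsection*{Stable motivic homotopy theory}
\subsection{}
Take $\mc C$ as in \ref{exc}, over a noetherian base of finite Krull dimension. By \cite{CD} and \cite[Theorem B]{CLL}, $\mc{SH}$ extends to a lax symmetric monoidal 2-functor on $\mbf K$, and it is localizing. Let $\Pi$ be the free Picard $\infty$-groupoid on one generator, and let $\mc V$ be the $\infty$-category of presheaves of spectra on $\Pi$ with Day convolution. Sending the generator to the Tate object $\one(1)$ makes $\mc{SH}$ a $\mc V$-linear formalism.

The objects $f_!\one(n)$ are compact and generate $\mc{SH}(S)$ under colimits and shifts \cite[\S4.2]{CD}. Since the objects of $\Pi$ act invertibly, this says that $\mc{SH}$ is geometric. So the spectra $\Mor(f_!\one,\one(n))$ form an excisive commutative coherent bivariant theory $A$, and Theorem \ref{equiv} gives an equivalence of 6-functor formalisms
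\[
 D'_A\xrightarrow{\ \sim\ }\mc{SH}.
\]
The same applies to modules over any commutative algebra in $\mc{SH}(*)$, since the free modules on the $f_!\one(n)$ are compact generators. In particular, the motivic bivariant homology considered in \cite[\S6]{A} carries a coherently commutative product, and with this product it determines the category of motives and its six functors.

\end{document}
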